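\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ce}{c_{\mathrm{eff}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\boldmath Graded Thermodynamic Bethe Ansatz, Anharmonic Oscillators and Exact Ultraviolet Central Charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The $\mathbb{Z}_n$-graded integrable field theories of Brizio, Morone, Primi and Tateo obey Thermodynamic Bethe Ansatz equations with a source of spin $1/n$ and strength $\alpha$. Their ultraviolet dependence on $\alpha$ was known exactly only for free fermions. We determine it for the interacting theories of type $A$, $D$ and $T$, at every grading $n=2wh\pm1$, where $h$ is the Coxeter number. The massive solution is built by gluing the Stokes data of two anharmonic oscillators, and its scaling function is a bulk term plus a convergent double series. For $n=2wh+1$, the ultraviolet central charge is independent of $\alpha$. For $n=2wh-1$, the coefficient of $\alpha^2$ diverges at short distances, with the single exception $h=3$, $n=5$. There the central charge varies continuously, and is fixed by a reality condition on a Stokes multiplier of the cubic oscillator. These results replace the expansion in powers of $\alpha^n$ previously proposed for the graded Lee--Yang model. For all ADET theories, including the exceptional ones, we also obtain the order-$\alpha^2$ term at finite radius in closed form, and an exact solution of the chiral equations when $n=2wh+1$.}

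\begin{document}
\maketitle
\flushbottom

\section{Introduction and motivations}

A massive quantum field theory in two dimensions can be specified at either end of its renormalisation group flow. At short distances one gives a conformal field theory and a relevant operator. At long distances one gives particles and their scattering amplitudes. In integrable models the two descriptions are connected by the \textit{Thermodynamic Bethe Ansatz} (TBA), which turns the S-matrix into the ground-state energy on a circle of any size \cite{Zam,KM}.

The first test of a new S-matrix is therefore to shrink the circle and read off the central charge. The usual calculation rests on a simple picture: the solution develops a wide plateau, whose two edges decouple and obey chiral equations. In this paper we study theories in which the edges may fail to decouple, and we solve the problem of joining them.

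\subsection{What is the ultraviolet limit of a graded QFT?}

Graded theories were introduced by Brizio, Morone, Primi and Tateo \cite{BMPT}. Let $G$ be an ADET diagram with incidence matrix $\G$ and Coxeter number $h\geq3$. The mass ratios satisfy $\G\hat m=2\cos(\pi/h)\hat m$, with $\hat m_1=1$. The ungraded, or \textit{parent}, TBA kernel $K=-\varphi/2\pi$ is
\begin{equation}
K(\vartheta)=\int_{\mathbb R}\frac{\dd y}{2\pi}\,e^{iy\vartheta}\tilde K(y)\,,\qquad \tilde K(y)=\G\big(2\cosh(\pi y/h)-\G\big)^{-1}.
\end{equation}
Fix an integer $w\geq1$ and a sign $\xi$, and set
\begin{equation}
n=2wh+\xi\,,\qquad f_k(\vartheta)=\frac{\xi}{n}(\vartheta-2\pi iwk)\,,\qquad K_k(\vartheta)=\frac{\xi}{n}K(f_k(\vartheta))\,,\qquad k\in\mathbb Z_n\,.
\end{equation}
With the node index $a\in G$ suppressed, the graded TBA equations are\footnote{We follow the general formulae of \cite[Section 5.2]{BMPT}. The Lee--Yang source is printed in their Section 5.3 with the opposite sign of $k$. The sign used here is the one compatible with the Y-system.}
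\begin{equation}\label{tba}
\varepsilon_k=\nu_k+\sum_{k'\in\mathbb Z_n}K_{k-k'}*L_{k'}\,,\qquad \nu_k=\hat m\,\big(r\cosh\vartheta+\beta\cosh f_k(\vartheta)\big)\,,\qquad \beta=\alpha r^{1/n},
\end{equation}
where $L_{a,k}=\log(1+e^{-\varepsilon_{a,k}})$. The scaling function is
\begin{equation}
\ce(r,\alpha)=\frac{3r}{\pi^2}\sum_{k\in\mathbb Z_n}\int_{\mathbb R}\dd\vartheta\,\cosh\vartheta\;\hat m\cdot L_k(\vartheta)\,.
\end{equation}
At $\alpha=0$ the ground state consists of $n$ copies of the parent solution, whose scaling function we call $c(r)$, with ultraviolet value $c_0$. At $\alpha\neq0$ we mean by ground state the analytic continuation of this solution in $\alpha$.

For free fermions, the limit $r\to0$ was computed exactly in \cite{BMPT}. For the Lee--Yang model, $G=T_1$, a plateau argument led there to the expansion
\begin{equation}\label{old}
\ce^{\rm UV}(\alpha)=\frac{2n}{5}+\sum_{j\geq1}T_j(n)\,\alpha^{jn},
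\end{equation}
with undetermined and generically non-zero coefficients. No other interacting model was analysed at $\alpha\neq0$.\\

\noindent\textbf{Hints from ODEs}. The chiral parent equations are related to anharmonic oscillators by the ODE/IM correspondence \cite{DT}. Masoero showed that the cubic oscillator with a small linear term solves a five-component chiral TBA \cite{Mas}, which is the case $n=5$ of the graded Lee--Yang model.

Two recent works on the ungraded Lee--Yang model are closest to our method. Ashok, Downing, Karimi, Sudhakar and Tateo describe chiral ensembles with integer-spin sources by letting the coefficients of the cubic depend on the energy \cite{ADKST}. Tateo describes the massive model by a cubic whose coefficients are power series, fixed order by order by a \textit{reflection relation} between Stokes data \cite{Tat}. He derives this relation from the massive ODE/IM correspondence.

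The reflection relation is the starting point of Section \ref{sec:ode}. We extend it to fractional spins and to three infinite families of diagrams, solve it in a Banach space, and prove directly that the result satisfies \eqref{tba}.

\subsection{Summary of the main results}

We use throughout the constants
\begin{equation}
\mu=\frac{h-2}{h+2}\,,\qquad \kappa=\frac{h\cot(\pi/h)}{\pi\,\hat m\cdot\hat m}\,.
\end{equation}
Since $n\geq2h-1$, one has $\mu\geq1/n$, with equality only for $h=3$, $n=5$. Our main result is the exact formula \eqref{main} for the scaling function. It has the following consequences.

\medskip
\noindent\textit{Let $G$ be $A_N$ with $N\geq2$, $D_N$ with $N\geq4$, or $T_N$, and let $C_G>0$ be the explicit constant \eqref{CG}. As $r\to0$:}
\begin{enumerate}
\item[(i)] \textit{If $\xi=+1$, then for every $\alpha$ in the neighbourhood $\mathcal U$ of the origin defined in Section \ref{sec:stokes},}
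\begin{equation}\label{plus}
\ce(r,\alpha)=nc_0+n\mu(1+\mu)\,C_G\,\alpha^2r^{2\mu+2/n}+o\big(r^{2\mu+2/n}\big)\,.
\end{equation}
\textit{The set $\mathcal U$ extends until a singularity meets the contour of the chiral equations.}
\item[(ii)] \textit{If $\xi=-1$, the coefficient of $\alpha^2$ in $\ce(r,\alpha)$ is asymptotic to}
\begin{equation}\label{minus}
\frac{9n\mu}{4\pi^4\kappa^2(1+\mu)\,C_G}\;r^{2/n-2\mu}\,.
\end{equation}
\textit{It diverges unless $h=3$ and $n=5$.}
\item[(iii)] \textit{For $G=T_1$, $n=5$ and small $\alpha$, the ultraviolet limit exists and is given by \eqref{five} and \eqref{real}. Its expansion begins as $2+5\alpha^2/(8\pi^2C_G)$. For $G=A_2$ it is twice as large.}
\end{enumerate}
In the Lee--Yang model, therefore, all the coefficients in \eqref{old} vanish when $n\equiv1 \bmod 6$, and the expansion does not hold when $n\equiv5\bmod6$.

In Section \ref{sec:chiral}, we solve the chiral equations for $\xi=+1$ and any ADET diagram.

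In Section \ref{sec:resp}, we compute the order-$\alpha^2$ term at finite radius, again for any ADET diagram and now for both signs of $\xi$.

In Section \ref{sec:ode}, we construct the massive solution to all orders in $\alpha$, and prove (i) and (ii). This construction does not cover $E_6$, $E_7$ and $E_8$.

In Section \ref{sec:LY}, we specialise to the Lee--Yang model, prove (iii), and find the critical couplings that bound $\mathcal U$ on the real axis.

\section{An exactly solvable benchmark: chiral graded theories}\label{sec:chiral}

\subsection{From graded Y-systems to the TBA}

We write $P=(\vartheta,k)$ and $\lambda=e^{2\pi i/n}$, and introduce the shift $\Sigma P=(\vartheta+i\pi/h,\,k-\xi)$. The graded Y-system of \cite{BMPT}, for $Y=e^{\varepsilon}$, is
\begin{equation}\label{ysys}
Y_a(\Sigma P)\,Y_a(\Sigma^{-1}P)=\prod_{b\in G}\big(1+Y_b(P)\big)^{\G_{ab}}.
\end{equation}
The function $\zeta=\lambda^{\xi k}e^{2h\vartheta/n}$ is invariant under $\Sigma$. Since $2hw=n-\xi$, the source can be written, for either sign of $\xi$, as
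\begin{equation}\label{source}
\nu=\frac{\hat m}{2}\Big[e^{\vartheta}\big(r+\beta\zeta^{-w}\big)+e^{-\vartheta}\big(r+\beta\zeta^{w}\big)\Big]\,.
\end{equation}

The kernel has an expansion $K=\sum_{s\geq1}\kappa_se^{-s|\vartheta|}$, with $\kappa_1=\kappa\,\hat m\hat m^{T}$. In Appendix \ref{app:ker} we show that, for $0\leq q<n$ and $F$ independent of $k$,
\begin{equation}\label{sector}
\sum_{k'}K_{k-k'}*(\zeta^{-q}F)=\zeta^{-q}\,K_{(\sigma)}*F\,,\qquad K_{(\sigma)}=K-\sum_{0<s<\sigma}\kappa_se^{s\vartheta},\qquad \sigma=\frac{2hq}{n}\,.
\end{equation}
Moreover, $e^{-\sigma\vartheta}K_{(\sigma)}$ has Fourier transform $\tilde K(y-i\sigma)$. The case $q=0$ of \eqref{sector} shows that the energy can be read from the tail of any solution:
\begin{equation}\label{tail}
\lim_{\vartheta\to+\infty}e^{\vartheta}\sum_k(\varepsilon_k-\nu_k)=\kappa\,\hat m\sum_k\int_{\mathbb R}\dd\vartheta\,e^{\vartheta}\,\hat m\cdot L_k\,.
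\end{equation}

\noindent\textbf{An inversion criterion}. By \textit{the strip} we always mean $|\im\vartheta|\leq\pi/h$. The following criterion extends an argument of \cite{Mas}.

\medskip
\noindent\textit{Let $Y=e^\varepsilon$ solve \eqref{ysys}. Suppose that $\varepsilon-\nu$ is holomorphic and bounded in the strip, and vanishes as $\re\vartheta\to+\infty$. Suppose also that $1+1/Y$ has a bounded continuous logarithm $L$ on the real axis, with $L(+\infty)=0$. Then $\varepsilon$ solves \eqref{tba}.}
\medskip

To prove this, let $\mathcal DF=F\circ\Sigma+F\circ\Sigma^{-1}$, so that $(\mathcal D-\G)\nu=0$. The logarithm of \eqref{ysys} is $(\mathcal D-\G)(\varepsilon-\nu)=\G L$, where a possible multiple of $2\pi i$ is excluded by the limit $\vartheta\to+\infty$. On $\lambda^{-\xi qk}e^{iy\vartheta}$ the operator $\mathcal D$ acts as $2\cosh(\pi(y-i\sigma)/h)$.

For real $y$ this number is never an eigenvalue of $\G$. Indeed, the eigenvalues are $2\cos(\pi s/h)$ with integer $0<s<h$, while $\sigma$ is either zero or not an integer. We may therefore divide by the symbol, in the sense of tempered distributions. The resulting multiplier is $\tilde K(y-i\sigma)$, which gives \eqref{tba}. The same proof applies to any source annihilated by $\mathcal D-\G$.

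\subsection{A reparametrisation of the parent kink}

Shifting $\vartheta\mapsto\vartheta-\log r$ and letting $r\to0$ in the source gives the chiral equations, with
\begin{equation}\label{chiral}
\nu_k=\frac{\hat m}{2}\big(e^\vartheta+\alpha\lambda^{-wk}e^{\vartheta/n}\big)\,,\qquad c^{\rm ch}(\alpha)=\frac{3}{\pi^2}\sum_k\int_{\mathbb R}\dd\vartheta\,e^\vartheta\,\hat m\cdot L_k\,.
\end{equation}

We use the theorem of Hilfiker and Runkel \cite[Theorem 1.3]{HR}. For each of the sources $0$, $\frac12\hat me^\vartheta$ and $\hat mr\cosh\vartheta$, the ungraded Y-system has exactly one solution that is positive on the real axis, has no zeros in the strip, and has $\log Y-\nu$ bounded there. The first solution is constant, and gives the plateau values. The second is the \textit{parent kink}, whose chiral central charge is $c_0$.

The kink is a holomorphic function $\mathsf y_a(E)$ of $E=e^{(1+\mu)\vartheta}$ near $E=0$. To see this, note first that Cauchy estimates keep $1+Y_a$ away from zero in a narrow strip around the real axis. The Y-system then extends the bound on $\log Y-\nu$ to a slightly wider strip. Every limit of translates towards $-\infty$ solves the problem with zero source, and so equals the plateau. Iterating the Y-system gives the same limit on every horizontal strip. Finally, $Y_a(\vartheta+i\pi(h+2)/h)=Y_{\bar a}(\vartheta)$ by \cite{FZ}, and $Y_{\bar a}=Y_a$ by uniqueness.

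Thus, for some $\epsilon>0$, the function $\log\mathsf y_a$ is holomorphic in the union of the disc $|E|<\epsilon$ and the sector $|\arg E|<2\pi/(h+2)+\epsilon$.\\

\noindent\textbf{The exact solution}. \textit{For any ADET diagram, $\xi=+1$ and small $\alpha$, the chiral equations are solved by}
\begin{equation}\label{exact}
Y_{a,k}(\vartheta)=\mathsf y_a\Big(E\,\big[1+(1+\mu)\,\alpha\,\zeta^{-w}\big]\Big)\,,\qquad\textit{with}\qquad c^{\rm ch}(\alpha)=nc_0\,.
\end{equation}

The Y-system holds because $\zeta$ is invariant under $\Sigma$. The perturbation $E\zeta^{-w}$ has modulus $e^{(\mu+1/n)\re\vartheta}\leq1+|E|$. For small $\alpha$, the argument of $\mathsf y_a$ therefore stays in the domain just described when $\vartheta$ lies in the strip, and it stays close to the positive axis when $\vartheta$ is real. At large $\vartheta$, equation \eqref{tail} for the parent kink gives
\begin{equation}
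\varepsilon_k=\frac{\hat m}{2}\,e^\vartheta\big[1+(1+\mu)\alpha\zeta^{-w}\big]^{\frac1{1+\mu}}+\frac{\pi^2\kappa c_0}{3}\,\hat m\,e^{-\vartheta}+o(e^{-\vartheta})\,.
\end{equation}
The term of order $\alpha^j$ in the bracket contributes a multiple of $\lambda^{-jwk}e^{(1-j+j/n)\vartheta}$. The terms with $j=0,1$ form the source, and all the others decay, so the inversion criterion applies. The sum over $k$ removes the terms with $0<j<n$, and those with $j\geq n$ are $o(e^{-\vartheta})$. Comparison with \eqref{tail} gives $c^{\rm ch}=nc_0$.

For sources of higher integer spin, a reparametrisation produces an unwanted tower of growing terms \cite{ADKST}. It succeeds here because the tower decays. A chiral solution does not yet determine the ultraviolet limit, however, since the chiral equations can have more than one solution. We meet an example in Section \ref{sec:LY}.

\section{Towards massive theories: exact linear response}\label{sec:resp}

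Let $\varepsilon$ be the massive parent solution, and let $\varrho$ be the diagonal matrix with entries $1/(1+e^{\varepsilon_a})$. Define
\begin{equation}\label{Theta}
\Theta(r)=1+\frac{\pi^2\kappa}{3}\,\frac{c'(r)}{r}\,.
\end{equation}
\textit{For any ADET diagram, $\Theta(r)$ is positive for all $r>0$, and}
\begin{equation}\label{resp}
\ce(r,\alpha)=n\,c(r)+\frac n4\,\alpha^2\,r^{1+2/n}\,\Theta(r)^{\xi-1}\,\frac{\dd}{\dd r}\frac{c'(r)}{r}+\mathcal O(\alpha^4)\,.
\end{equation}
\textit{Equation \eqref{resp} holds at every radius for $G=T_1$, and outside an at most discrete set of radii in general.}\\

\noindent\textbf{The neutral sector}. Let $\mathsf s=h/(4\pi\cosh(h\vartheta/2))$, whose Fourier transform is $1/(2\cosh(\pi y/h))$. The linearised parent equation $\psi+K*(\varrho\psi)=F$ is equivalent to
\begin{equation}\label{lin}
\psi=\mathsf s*\G(1-\varrho)\psi+F-\mathsf s*\G F\,.
\end{equation}
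In the supremum norm weighted by $\hat m$, the positive operator $\mathsf s*\G$ has norm $\cos(\pi/h)<1$. Hence \eqref{lin} is uniquely solvable for bounded functions, and the parent solution is analytic in $r$.

The functions $\psi_\pm=(\partial_r\pm r^{-1}\partial_\vartheta)\varepsilon$, familiar from the computation of the trace of the stress tensor \cite{LM}, solve the linearised equation with $F=\hat me^{\pm\vartheta}$. Since $\varrho\psi_\pm=-(\partial_r\pm r^{-1}\partial_\vartheta)L$, an integration by parts gives
\begin{equation}\label{X}
\kappa\int_{\mathbb R}\dd\vartheta\,e^{\mp\vartheta}\,\hat m\cdot\varrho\psi_\pm=1-\Theta\,.
\end{equation}

For $F=\hat me^{\vartheta}$ the inhomogeneous terms in \eqref{lin} cancel. The negative part of $\psi_+$ is bounded, and is dominated by its own image under $\mathsf s*\G$, so it vanishes. Equation \eqref{lin} then gives $\hat m\cdot\psi_+\geq Ce^{h\vartheta/2}$ for $\vartheta\leq0$, with $C>0$. On the other hand, $\hat m^T\kappa_s=0$ for $1<s<2h-1$, so that
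\begin{equation}
\hat m\cdot\psi_+=(\hat m\cdot\hat m)\,\Theta\,e^\vartheta+\mathcal O\big(e^{(2h-1)\vartheta}\big)\,,\qquad\vartheta\to-\infty\,.
\end{equation}
The two estimates are compatible only if $\Theta>0$.\\

\noindent\textbf{The charged sectors}. The linearisation of \eqref{tba} at $\alpha=0$ is the identity plus a compact operator, which is analytic in $r$ and tends to zero as $r\to\infty$. By the analytic Fredholm theorem it is invertible outside a discrete set of radii. Away from this set, the implicit function theorem gives a unique branch through $\alpha=0$.

For $G=T_1$ the exceptional set is empty. By parity it suffices to consider $0<\sigma<3$. By \eqref{sector}, a null vector $\zeta^{-q}F$ satisfies $F+K*(\varrho F)=Ce^\vartheta$, so $F=C\psi_+$. Here $C=0$ if $\sigma<1$. If $\sigma>1$, then $C=\kappa\int e^{-\vartheta}\varrho F=C(1-\Theta)$, and again $C=0$.

The source \eqref{source} excites $q=w$, for which $\sigma=1-\xi/n$, and its parity image. For $\xi=+1$ we have $K_{(\sigma)}=K$. For $\xi=-1$ we have $K_{(\sigma)}=K-\kappa_1e^\vartheta$, and \eqref{X} gives $\psi_++K_{(\sigma)}*(\varrho\psi_+)=\Theta\,\hat me^\vartheta$. In both cases,
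\begin{equation}\label{first}
\partial_\beta\varepsilon_k\big|_{\beta=0}=\tfrac12\,\Theta^{(\xi-1)/2}\big(\zeta^{-w}\psi_++\zeta^{w}\psi_-\big)\,.
\end{equation}

\noindent\textbf{The scaling function}. Regard $r$ and $\beta$ as independent, and set
\begin{equation}
I_r=\sum_k\int\dd\vartheta\,\partial_r\nu_k\cdot L_k=\frac{\pi^2\ce}{3r}\,,\qquad I_\beta=\sum_k\int\dd\vartheta\,\partial_\beta\nu_k\cdot L_k\,.
\end{equation}
The kernel obeys $K_k(\vartheta)^T=K_{-k}(-\vartheta)$. Hence the bilinear form obtained by linearising these integrals is symmetric, and $\partial_\beta I_r=\partial_rI_\beta$. The sum over $k$ gives $I_\beta=0$ at $\beta=0$, while \eqref{X} and \eqref{first} give
\begin{equation}
\partial_\beta I_\beta\big|_{\beta=0}=\frac{n\xi}{2\kappa}\big(\Theta^\xi-1\big)\,.
\end{equation}
Differentiating in $r$ yields $\partial_\beta^2I_r$ at $\beta=0$, and with it \eqref{resp}. There is no cubic term, because a product of three factors $\zeta^{\pm w}$ is not invariant under $k\mapsto k+1$ when $n\geq5$.

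As a check, formally setting $h=2$ gives $\Theta=1$, and \eqref{resp} reproduces the $\alpha^2$ term of the Ising Bessel series in \cite{BMPT}. Conformal perturbation theory predicts \cite{KM}
\begin{equation}\label{cpt}
c(r)=c_0-\frac{3r^2}{2\pi^2\kappa}+C_G\,r^{2+2\mu}+\dots\,,
\end{equation}
so that $\Theta$ vanishes as $r^{2\mu}$. Inserted in \eqref{resp}, this gives the $\alpha^2$ terms \eqref{plus} and \eqref{minus}. For the exceptional diagrams, our conclusions about $r\to0$ are limited to this order and rely on \eqref{cpt}. The next section does not assume it.

\section{Massive graded theories from anharmonic oscillators}\label{sec:ode}

We first treat $G=A_{h-1}$, for which $\hat m_a=\sin(\pi a/h)/\sin(\pi/h)$. The other two series are covered in Section \ref{sec:TD}.

\subsection{Stokes data and their reflection}\label{sec:stokes}

Consider the equation
\begin{equation}\label{ode}
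\Psi''(x)=\Big(x^h-\sum_{d=2}^hu_d\,x^{d-2}\Big)\Psi(x)\,.
\end{equation}
Let $\Psi_j$ be the solution that decays along $\arg x=2\pi j/(h+2)$. It can be chosen entire in $u$, and the Wronskians $W_{j,j'}=W[\Psi_j,\Psi_{j'}]$ of neighbouring solutions never vanish \cite{Sib}. Following \cite{GT,GMN}, for $p\equiv a\bmod2$ we define the entire functions
\begin{equation}\label{cross}
\Y_{a,p}(u)=\frac{W_{j,j'+1}\,W_{j+1,j'}}{W_{j,j+1}\,W_{j',j'+1}}\,,\qquad j=\frac{p-a-2}{2}\,,\quad j'=\frac{p+a}{2}\,.
\end{equation}
They vanish for $a=0$ and $a=h$. By the Pl\"ucker identity, adding one to \eqref{cross} replaces its numerator by $W_{j,j'}W_{j+1,j'+1}$. It follows that
\begin{equation}\label{discrete}
\Y_{a,p-1}\Y_{a,p+1}=(1+\Y_{a-1,p})(1+\Y_{a+1,p})\,.
\end{equation}

Let $\omega=e^{2\pi i/(h+2)}$ and $(Ru)_d=\omega^du_d$. Rotating $x$ gives $\Y_{a,p+2}(u)=\Y_{a,p}(Ru)$, so $\mathcal Y_a(u)=\Y_{a,p}(R^{-p/2}u)$ is independent of $p$. We need two properties of these functions, both derived in Appendix \ref{app:wkb}.

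First, on the axis $u=(u_2,0,\dots,0)$, the function $\mathcal Y_a$ has no zeros for $|\arg u_2|\leq2\pi/(h+2)$, and is positive for $u_2\geq0$.

Second, let $\Lambda=u_2^{1/(1+\mu)}$ and $v_d=u_d\,u_2^{(d-h-2)/h}$ for $d\geq3$. As $u_2\to\infty$ in a slightly larger sector, uniformly for small $v$,
\begin{equation}\label{wkb}
\log\mathcal Y_a(u)=\Lambda\,\Pi_a(v)+\Lambda^{-1}\Pi^{(1)}_a(v)+\mathcal O(\Lambda^{-2})\,.
\end{equation}
The functions $\Pi_a$ and $\Pi_a^{(1)}$ are holomorphic near $v=0$, and
\begin{equation}\label{periods}
\Pi_a(0)=A\hat m_a\,,\qquad\partial_{v_h}\Pi_a(0)=(-1)^{a+1}B\hat m_a\,,\qquad\Pi^{(1)}_a(0)=\frac{(h-1)(h-2)}{24}B\hat m_a\,.
\end{equation}
In terms of Euler's Beta function,
\begin{equation}\label{AB}
A=\frac{4\sin\frac\pi h}{h+2}\,\mathrm B\big(\tfrac1h,\tfrac12\big)\,,\qquad B=\frac{2\sin\frac\pi h}{h}\,\mathrm B\big(1-\tfrac1h,\tfrac12\big)\,,\qquad AB=\frac{8\pi\sin\frac{2\pi}h}{h^2-4}\,.
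\end{equation}

By uniqueness of the kink, $\mathsf y_a(E)=\mathcal Y_a((2A)^{-1-\mu}E,0,\dots,0)$, as proposed in \cite{DT}. In particular, \eqref{exact} is defined for every complex $\alpha$. We let $\mathcal U$ be the connected component of the origin in the set of $\alpha$ for which the functions \eqref{exact} never equal $-1$ on the real axis.

As $\alpha$ moves in $\mathcal U$, no zero of $Y$ can enter the strip. Entry from infinity is excluded by \eqref{wkb} and by the plateau, and entry through the boundary is excluded by \eqref{ysys}. Hence \eqref{exact} solves the chiral equations throughout $\mathcal U$. By continuity in $\alpha$, its logarithms tend to the real plateau values at $-\infty$.\\

\noindent\textbf{The reflection map}. The functions \eqref{cross} are cross-ratios of the slopes $z_j=\Psi_j'(0)/\Psi_j(0)$, which satisfy $z_j(u)=\omega^{-j}z_0(R^ju)$. We compute their first variation as in \cite{Tat}. Integrating $(\Psi_0\,\partial_{u_d}\Psi_0'-\Psi_0'\,\partial_{u_d}\Psi_0)'=-x^{d-2}\Psi_0^2$ at $u=0$ gives
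\begin{equation}\label{slopes}
\log z_j=\text{const}-\frac{2\pi ij}{h+2}-\sum_{d=2}^hM_d\,u_d\,\omega^{jd}+\mathcal O(u^2)\,,\qquad M_d\propto\int_0^\infty\dd x\,x^{d-2}\Psi_0^2\,,
\end{equation}
with a positive factor independent of $d$. All the $M_d$ are thus non-zero.

Infinitesimal M\"obius transformations change $\log z_j$ by combinations of $1$ and $\omega^{\pm j}$. These are exactly the Fourier modes missing from \eqref{slopes}. The $u_d$ are therefore local coordinates on the space of $h+2$ points modulo M\"obius transformations.

The reflection $z_j\mapsto1/z_{-j}$ fixes the configuration at $u=0$. It defines a holomorphic involution $\Phi$ near the origin, with
\begin{equation}\label{Phi}
\Y_{a,p}(\Phi(u))=\Y_{a,-p}(u)\,,\qquad\Phi R=R^{-1}\Phi\,,\qquad\Phi(u)_{h+2-d}=-\frac{M_d}{M_{h+2-d}}\,u_d+\mathcal O(u^2)\,.
\end{equation}
Its Taylor coefficients are real, since complex conjugation also reverses the order of the sectors. At $u=0$, the solution $\Psi_0$ is $\sqrt x$ times a Macdonald function of order $1/(h+2)$ and argument $2x^{(h+2)/2}/(h+2)$. The standard Mellin transform of its square gives
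\begin{equation}\label{phi}
\phi\equiv\frac{M_2}{M_h}=\frac{\mu}{(h+2)^{2\mu}}\,\frac{\gamma_1\gamma_2^2\gamma_3}{\gamma_4}\,,\qquad\gamma_j=\frac{\Gamma\big(\frac j{h+2}\big)}{\Gamma\big(1-\frac j{h+2}\big)}\,.
\end{equation}

\subsection{Gluing the two edges}\label{sec:glue}

We now let $u$ depend on $P$. Introduce
\begin{equation}
t=e^{h\vartheta/(h+2)}\,,\qquad\eta=\lambda^{\xi k(n+1)/2}\,e^{h\vartheta/n}\,.
\end{equation}
Then $t^2=E$, $\eta^2=\zeta$ and $t^{h+2}=\eta^n$. The shift $\Sigma$ acts as $(t,\eta)\mapsto(\omega^{1/2}t,-\eta)$. Let $\mathcal B$ be the Banach space of series
\begin{equation}
u_d(P)=\sum_{\ell\in\mathbb Z}u_{d,\ell}\,t^d\eta^\ell\,,\qquad\|u\|=\sum_{d,\ell}|u_{d,\ell}|<\infty\,,
\end{equation}
regarded as functions on $\re\vartheta=0$. They satisfy $u(\Sigma^2P)=Ru(P)$.

To the monomial $(d,\ell)$ we assign the \textit{spin}
\begin{equation}
s=d-1+h\ell/n\,.
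\end{equation}
By \eqref{wkb}, its first-order contribution to $\log Y$ scales as $e^{s\vartheta}$. Since $h$ and $n$ are coprime and $0<d-1<h$, the spin determines the monomial, and $|s|\geq1/n$. We split $u=u_++u_-$ according to the sign of $s$.

The monomials $E$ in $u_2$ and $E^{-1}$ in $u_h$ have spins $1$ and $-1$. With $T=E\zeta^{-w}$, the monomials $T$ in $u_2$ and $T^{-1}$ in $u_h$ have spins $\xi/n$ and $-\xi/n$. We name their coefficients by writing
\begin{equation}\label{names}
u_2=\rho E+gT+\dots\,,\qquad u_h=-\tilde\rho\,E^{-1}-\tilde g\,T^{-1}+\dots\,.
\end{equation}
The positive-spin part is dictated by the source. It consists of exactly two terms:
\begin{equation}\label{data}
\rho=\Big(\frac r{2A}\Big)^{1+\mu},\qquad\text{and}\qquad
\begin{cases}
g=\dfrac{1+\mu}{(2A)^{1+\mu}}\,\alpha\,r^{1/n+\mu}&\text{if }\xi=+1\,,\\[10pt]
\tilde g=\dfrac{(2A)^\mu}{2B}\,\alpha\,r^{1/n-\mu}&\text{if }\xi=-1\,.
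\end{cases}
\end{equation}

\noindent\textbf{Solving the reflection relation}. The negative-spin part is fixed by requiring that
\begin{equation}\label{glue}
u(P)=\Phi\big(u(-P)\big)\,,\qquad\re\vartheta=0\,.
\end{equation}
Call the right-hand side $\mathcal Ju$. The norm is submultiplicative, $t^{h+2}=\eta^n$ and $\Phi R=R^{-1}\Phi$, so $\mathcal J$ is a holomorphic involution near the origin of $\mathcal B$. Its linear part $J$ sends the monomial $(d,\ell)$ to a non-zero multiple of $(h+2-d,-\ell-n)$, and therefore reverses the spin.

The map $u\mapsto\frac12(u+J\mathcal Ju)$ is tangent to the identity and conjugates $\mathcal J$ to $J$. The small solutions of \eqref{glue} thus form a manifold tangent to $\{u_-=Ju_+\}$. This manifold is a holomorphic graph,
\begin{equation}\label{graph}
u_-=Ju_++\mathcal O(\|u_+\|^2)\,.
\end{equation}
In particular, all the coefficients of $u_-$ are convergent power series in the two parameters \eqref{data}, with
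\begin{equation}\label{linear}
\tilde\rho=\phi\rho+\mathcal O(\|u_+\|^2)\,,\qquad\tilde g=\phi g+\mathcal O(\|u_+\|^2)\,.
\end{equation}
By uniqueness, $u$ inherits every symmetry of $u_+$ that commutes with $\mathcal J$ and preserves the splitting.

The series for $u$ converges for $\re\vartheta\geq0$. There we set
\begin{equation}\label{Ydef}
Y_a(P)=\Y_{a,p}\big(u(\Sigma^{-p}P)\big)=\mathcal Y_a\big(u|_{\eta\to(-1)^a\eta}\big)\,,
\end{equation}
which does not depend on $p\equiv a\bmod 2$. On the line $\re\vartheta=0$, equations \eqref{Phi} and \eqref{glue} give
\begin{equation}
Y_a(-P)=\Y_{a,p}\big(\Phi(u(\Sigma^pP))\big)=\Y_{a,-p}\big(u(\Sigma^pP)\big)=Y_a(P)\,.
\end{equation}
By Morera's theorem, the rule $Y_a(-P)=Y_a(P)$ extends \eqref{Ydef} to entire functions of $\vartheta$. They satisfy \eqref{ysys} because of \eqref{discrete}.\\

\noindent\textbf{Recovering the TBA}. \textit{For sufficiently small $r$, the functions \eqref{Ydef} are the ground-state solution of \eqref{tba} in each of the following regimes:}
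\begin{equation}\label{regimes}
\begin{aligned}
&\xi=+1\,,&&\alpha\textit{ in a fixed compact subset of }\mathcal U\,;\\
&\xi=-1\,,&&|\alpha|\leq\epsilon\,r^{2(\mu-1/n)}\,,\textit{ with }\epsilon>0\textit{ a small constant.}
\end{aligned}
\end{equation}

In both regimes $\|u_+\|$ is small, so the construction applies. To verify the inversion criterion, let $\hat r=re^{\re\vartheta}$ and $\mu_d=(h+2-2d)/(h+2)$. A monomial of spin $s$ in $u_d$ has modulus $e^{(s+\mu_d)\re\vartheta}$. Since $\mu_d\leq\mu$ and $1/n\leq\mu$, for $\re\vartheta\geq0$ we have
\begin{equation}\label{bound}
|u_{-,d}|\leq\Delta\,\max(1,\hat r)^{\mu_d-1/n}\,,\qquad\Delta=r^{1/n-\mu}\,\|u_-\|\,.
\end{equation}
Equations \eqref{data} and \eqref{graph} give $\Delta=\mathcal O(r^{2/n})$ in the first regime, and $\Delta=\mathcal O(r^{1+1/n}+\epsilon)$ in the second. In the second regime we also have $|\tilde g/T|\leq C\epsilon\max(1,\hat r)^{\mu_h+1/n}$.

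At large $\hat r$, the natural scale of $u_d$ is $|\rho E|^{(h+2-d)/h}$, which is proportional to $\hat r^{1+\mu_d}$. Relative to this scale, a monomial of spin $s$ decays as $\hat r^{s-1}$. Hence \eqref{wkb} applies for $\hat r\geq\hat r_0$, with $\hat r_0$ independent of $r$, and we may expand it around $u=(\rho E,0,\dots,0)$.

A product of $j$ perturbing monomials contributes to $\Lambda\Pi_a$ a term of order
\begin{equation}\label{count}
e^{(s_1+\dots+s_j-j+1)\vartheta}\,,\qquad s_1,\dots,s_j\leq1/n\,.
\end{equation}
It decays unless $j=1$ and $s_1=1/n$. The terms we shall need are, by \eqref{periods}, contained in
\begin{equation}\label{expand}
\frac{\log Y_a}{\hat m_a}=A\,(\rho E+gT)^{\frac1{1+\mu}}+B\Big(\frac{\tilde\rho}{E}+\frac{\tilde g}{T}\Big)(\rho E+gT)^{\frac\mu{1+\mu}}+\frac{(h-1)(h-2)B}{24\,(\rho E)^{1/(1+\mu)}}+\dots\,.
\end{equation}
The sign $(-1)^{a+1}$ in \eqref{periods} has cancelled against \eqref{names} and \eqref{Ydef}, because $E^{-1}$ and $T^{-1}$ contain odd powers of $\eta$. With the choice \eqref{data}, the growing part of \eqref{expand} is the growing part of \eqref{source}. Thus $\log Y-\nu\to0$ in the strip, and for large $\hat r_0$ we have $|Y|>1$ on the real axis beyond $\hat r_0$.

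For $r\leq\hat r\leq\hat r_0$ we use compactness. If $\xi=+1$, then $u_+$ is exactly the point that gives the chiral solution \eqref{exact}, and $u_-$ is uniformly small by \eqref{bound}. If $\xi=-1$, then $u$ is uniformly close to the point that gives the parent kink. In either case $Y$ has no zeros in this part of the strip, and $1+Y$ has none on the real axis.

The functions $\log Y$ and $L$ stay close to those of the comparison solution. On $\re\vartheta=0$ they are therefore close to the real plateau values, so their branches agree with those obtained by parity from the left. The inversion criterion now applies, and $L$ vanishes at both ends.

At $\alpha=0$, the series $u$ is independent of $k$ and has real coefficients. The solution is then positive, and equals the parent ground state by \cite{HR}. It is analytic in $\alpha$, and so coincides with the branch of Section \ref{sec:resp}. At an exceptional radius, if there is one, it is the continuous extension of that branch.

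\subsection{Graded scaling functions and their asymptotics}

We now sum $\log Y_a$ over $k$. A term survives only if its total power of $\eta$ is divisible by $n$, in which case the exponent in \eqref{count} is an integer. That exponent cannot be zero. It equals $-1$ in just two cases: $j=1$ with $s_1=-1$, and $j=2$ with $s_1=-s_2=\pm1/n$. Terms with $j\geq3$ are $o(e^{-\vartheta})$, since $n\geq5$.

The coefficient of $e^{-\vartheta}$ can therefore be read from \eqref{expand}. Comparing with \eqref{tail}, and using parity to replace $e^\vartheta$ by $\cosh\vartheta$ in the integral, we find
\begin{equation}
\frac r2+\frac{\pi^2\kappa\,\ce}{3nr}=\frac{2AB}{r}\Big[\frac{(h-1)(h-2)}{24}+\rho\tilde\rho+\frac{\mu}{1+\mu}\,g\tilde g\Big]\,.
\end{equation}
Write $\kappa=\sin(2\pi/h)/(\pi\mathcal N)$, so that $\mathcal N=1$ for the $A$ series. Equation \eqref{AB} then gives our main formula. \textit{In the regimes \eqref{regimes},}
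\begin{equation}\label{main}
\frac{\ce(r,\alpha)}{n}=c_0-\frac{3r^2}{2\pi^2\kappa}+\frac{48\,\mathcal N}{h^2-4}\Big(\rho\tilde\rho+\frac{h-2}{2h}\,g\tilde g\Big)\,,
\end{equation}
\textit{where two of the four amplitudes are given by \eqref{data}, and the other two are the convergent series determined by \eqref{glue}.} The constant comes out as $c_0=2(h-1)/(h+2)$, the known value for $A_{h-1}$.

At $\alpha=0$, equations \eqref{linear} and \eqref{main} reproduce \eqref{cpt}, with
\begin{equation}\label{CG}
C_G=\frac{48\,\mathcal N\phi}{h^2-4}\,(2A)^{-2-2\mu}\,.
\end{equation}

\noindent\textbf{Ultraviolet regime for $\xi=+1$}. Both $\rho$ and $g$ vanish as $r\to0$. The dominant correction in \eqref{main} is $g\tilde g=\phi g^2+\mathcal O(r^{3\mu+3/n})$, and this proves \eqref{plus}. The two edges decouple, and each is described by \eqref{exact}.\\

\noindent\textbf{Ultraviolet regime for $\xi=-1$}. Now $\tilde g$ is the prescribed amplitude. The coefficient of $\tilde g^2$ in the bracket of \eqref{main} is $(h-2)/(2h\phi)+\mathcal O(\rho)$. Inserting \eqref{data} and \eqref{AB} gives \eqref{minus}. When $\mu>1/n$, Cauchy's inequality then shows that there is no fixed disc around $\alpha=0$ on which $\ce(r,\alpha)$ stays analytic and bounded as $r\to0$.

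In both cases the $\alpha^2$ term agrees with \eqref{resp}, which was derived without any differential equation.

\subsection{The $T$ and $D$ series}\label{sec:TD}

\noindent\textbf{Tadpole diagrams}. Periodicity of the sector labels gives $\Y_{h-a,p+h+2}=\Y_{a,p}$. The substitution $P\mapsto\Sigma^{h+2}P$ commutes with $\mathcal J$ and fixes $E$ and $T$, so it fixes $u$. It follows that $Y_{h-a}=Y_a$. For $h=2N+1$, the first $N$ functions therefore solve the $T_N$ equations, and the scaling function is halved. All our formulae hold with $\mathcal N=1/2$ and $c_0=(h-1)/(h+2)$.\\

\noindent\textbf{Diagrams of type $D_N$}. Here $h=2N-2$. We keep only even $d$ in \eqref{ode}, add $-1/(4x^2)$ to the potential, and work on the universal cover of $x\neq0$. Y-systems of type $D$ are known to arise from such regular singularities \cite{IS}.

Since the potential is even, we can normalise $\Psi_{j+N}(x)=i\Psi_j(e^{-i\pi}x)$. The slopes are replaced by the constants $z_j$ in $\Psi_j\propto\sqrt x\,(\log x+z_j+o(1))$, which obey $z_{j+N}=z_j-i\pi$. For $a\leq N-2$ we retain \eqref{cross}. To both spinor nodes we assign the entire function
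\begin{equation}
\mathsf S_p=\frac{W_{j+1,j+N}}{W_{j,j+1}}=\frac{i\pi}{z_j-z_{j+1}}-1\,,\qquad p=2j+N+1\,.
\end{equation}
Writing the cross-ratios in terms of the $z_j$, one finds
\begin{equation}\label{spinor}
(1+\mathsf S_p)^2=1+\Y_{N-1,p}\,,\qquad\mathsf S_{p-1}\mathsf S_{p+1}=1+\Y_{N-2,p}\,.
\end{equation}
Together with \eqref{discrete}, these are the $D_N$ Y-system.

The Wronskian identity that gave \eqref{slopes} now gives the same expansion for $z_j$ itself, with $d$ even. Modulo translations, the $N-1$ parameters $u_d$ are again local coordinates. The reflection is $z_j\mapsto-z_{-j}$. It sends $\mathsf S_p$ to $\mathsf S_{-p}$ and satisfies \eqref{Phi}. The Macdonald function now has order zero, so
\begin{equation}
\phi=\frac{\mu}{(h+2)^{2\mu}}\,\frac{\gamma_2^4}{\gamma_4}\,.
\end{equation}

Appendix \ref{app:wkb} establishes the absence of zeros and the expansion \eqref{wkb} in this case too. The only change is that the factor $h-1$ in $\Pi_a^{(1)}(0)$ becomes $h+2$. By \eqref{spinor} and positivity, the logarithm of the spinor function is half of $\log\mathcal Y_{N-1}$, up to exponentially small terms. This gives the correct spinor mass $1/(2\sin(\pi/h))$.

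The rest of the proof is unchanged, and \eqref{main} holds with $\mathcal N=1/2$ and $c_0=1$.

\section{The graded scaling Lee--Yang model}\label{sec:LY}

For $G=T_1$ we have $h=3$, $\mu=1/5$ and $c_0=2/5$. Equations \eqref{phi} and \eqref{CG} give
\begin{equation}
\phi=5^{-7/5}\,\gamma_1^2\gamma_2\,,\qquad C_G=\frac{24}{5}\,\phi\,(2A)^{-12/5}\simeq0.1698\,.
\end{equation}
This is the first ultraviolet coefficient of the parent model, in the form found in \cite{Tat}.

We can now locate the difficulty with \eqref{old}. Its derivation takes the response on the plateau to be proportional to the source $e^{\pm\vartheta/n}$. By \eqref{names}, the leading response there is instead a combination of $T^{\pm1}$, with exponents $\pm(1/5+\xi/n)$. The sign of $1/n+\xi/5$, which is the power of $r$ in \eqref{data}, decides whether the influence of one edge on the other dies out.\\

\noindent\textbf{The gradings $n=6w+1$}. Equation \eqref{plus} becomes
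\begin{equation}
\ce(r,\alpha)=\frac{2n}{5}+\frac{6n}{25}\,C_G\,\alpha^2r^{2/5+2/n}+\dots\,.
\end{equation}
The weak dependence on $\alpha$ reported numerically for $n=7$ in \cite{BMPT} therefore cannot persist at $r=0$ within $\mathcal U$. The slowly decaying term $\alpha^2r^{24/35}$ is a possible origin, but we have not tried to reproduce that computation.

The real section of $\mathcal U$ can be found explicitly. On the axis $u_3=0$, the function $\mathcal Y_2$ vanishes at $u_2=-E_j$, where the $E_j$ are the eigenvalues of $-\partial_x^2+ix^3$. These are real and positive \cite{DDT}. By the Y-system, $1+\mathcal Y_2$ vanishes exactly at $u_2=E_je^{\pm3\pi i/5}$.

For real $\vartheta$, the solution \eqref{exact} follows the curves
\begin{equation}
u_2=\tau+\tfrac65\,(2A)^{1/n-1}\,\alpha\,\lambda^{-wk}\,\tau^{b}\,,\qquad\tau>0\,,\qquad b=\frac{w+1}{n}\,.
\end{equation}
Let $\chi=|\arg(\alpha\lambda^{-wk})|$. Such a curve can meet a zero of $1+\mathcal Y_2$ only if $3\pi/5<\chi<\pi$. Separating real and imaginary parts, we find that it does so when
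\begin{equation}\label{crit}
|\alpha|=\frac56\,(2A)^{1-1/n}\,\frac{E_j^{1-b}\,\sin(3\pi/5)}{(\sin\chi)^{1-b}\,\sin^{b}(\chi-3\pi/5)}\,.
\end{equation}
This is an interacting counterpart of the critical couplings found for free fermions in \cite{BMPT}.

For $n=7$, the relevant angle is $\chi=6\pi/7$ if $\alpha>0$, and $\chi=5\pi/7$ if $\alpha<0$. With $E_0\simeq1.156$ \cite{BB}, the ultraviolet central charge is exactly $14/5$ on an interval with endpoints $\alpha\simeq-6.4$ and $\alpha\simeq7.9$.\\

\noindent\textbf{The grading $n=5$}. In this case $T=\omega^k$ does not depend on $\vartheta$, and $\tilde g$ does not depend on $r$. As $r\to0$ we have $\rho\to0$, and \eqref{main} tends to
\begin{equation}\label{five}
\ce^{\rm UV}(\alpha)=2+4\,g\,\tilde g\,,\qquad\tilde g=\frac{(2A)^{1/5}}{2B}\,\alpha\,.
\end{equation}

To determine $g$, note that the two-dimensional subspace $u=(g\omega^k,-\tilde g\omega^{-k})$ is preserved by $\mathcal J$. At $\rho=0$ it therefore contains the solution, and \eqref{glue} says that $(g,-\tilde g)$ is a fixed point of $\Phi$. In other words, the Stokes data of the potential $x^3+\tilde gx-g$ must be symmetric under reflection.

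For $h=3$ the cross-ratios form a single sequence $\Y_p$ of period five, with $\Y_{p-1}\Y_{p+1}=1+\Y_p$. The condition $\Y_2=\Y_{-2}$ implies $\Y_1=\Y_{-1}$, so only one equation is needed:
\begin{equation}\label{real}
\mathcal Y_2\big(\omega^2g,-\omega^3\tilde g\big)=\mathcal Y_2\big(\omega^{-2}g,-\omega^{-3}\tilde g\big)\,.
\end{equation}
Its unique small solution is the required $g$. For real $\alpha$, equation \eqref{real} states that this Stokes multiplier is real.

The relation $\Phi R=R^{-1}\Phi$ forbids quadratic terms in $\Phi$, so $g=\tilde g/\phi+\mathcal O(\tilde g^3)$. Hence
\begin{equation}
\ce^{\rm UV}(\alpha)=2+\frac{5\,\alpha^2}{8\pi^2C_G}+\mathcal O(\alpha^4)\simeq2+0.373\,\alpha^2\,,
\end{equation}
which completes the proof of (iii).

The right edge is described by $Y_k=\mathcal Y_2(\rho E+g\omega^k,-\tilde g\omega^{-k})$. By the inversion criterion, this expression solves the chiral equations for \textit{every} small $g$, with $c^{\rm ch}=2+4g\tilde g$. Masoero's solution \cite{Mas} is the member $g=0$ of this family, and has central charge $2$. The massive theory selects a different member, in which the energy is shifted by the amount fixed in \eqref{real}.

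\section{Conclusions and future directions}

We constructed the small-radius ground state of the graded TBA for the $A$, $D$ and $T$ series, and expressed its scaling function through four amplitudes of an anharmonic oscillator. The spin-$1/n$ source enters through the single combination $\alpha r^{1/n+\xi\mu}$. It is invisible in the ultraviolet when $\xi=+1$, marginal when $h=3$ and $n=5$, and increasingly important at short distances in all other cases. The orientation $\xi$ of the covering map, which might have seemed a convention, thus controls the ultraviolet physics.

\vspace{0.3cm}
\noindent\textbf{Outlook}. Several questions are left open.
\begin{itemize}
\item For $E_6$, $E_7$ and $E_8$ we have the chiral solution \eqref{exact} and the response \eqref{resp}, but no all-orders massive solution. The missing ingredient is a family of Stokes data with the properties \eqref{wkb} and \eqref{slopes}.
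\item For $\xi=-1$ and $\mu>1/n$, we have not determined the behaviour at fixed $\alpha$ outside the window \eqref{regimes}. Nor have we followed the ground state beyond the critical couplings \eqref{crit}.
\item The twisted sectors of \cite{BMPT} obey a different Y-system. Their proposed relation to cyclic orbifolds is not addressed by our construction.
\end{itemize}

\appendix

\section{Root of unity averages of the kernel}\label{app:ker}

Closing the Fourier contour for $\vartheta>0$ gives
\begin{equation}
K(\vartheta)=\sum_{s\geq1}\kappa_se^{-s\vartheta}\,,\qquad\kappa_s=\frac h\pi\cot\Big(\frac{\pi s}{h}\Big)\mathsf P_s\,.
\end{equation}
Here $\mathsf P_s$ projects on the eigenspace of $\G$ with eigenvalue $2\cos(\pi s/h)$, and $\kappa_s=0$ if there is no such eigenvalue. The series converges for $\re\vartheta>0$. Since $\kappa_{s+2h}=\kappa_s=-\kappa_{-s}$, we have $\kappa_{ns}=\xi\kappa_s$.

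Using the evenness of $K$, for $\vartheta>0$ we obtain
\begin{equation}
\sum_{k\in\mathbb Z_n}\zeta^qK_k=\frac\xi n\sum_{s\geq1}\kappa_s\,e^{(\sigma-s/n)\vartheta}\sum_{k\in\mathbb Z_n}\lambda^{(sw+\xi q)k}=\sum_{s'>-\sigma}\kappa_{s'}e^{-s'\vartheta}=K_{(\sigma)}(\vartheta)\,,
\end{equation}
because the sum over $k$ selects $s=2hq+ns'$. Both sides are analytic on the real axis, so the identity holds for all real $\vartheta$. Since $\zeta(P-P')=\zeta(P)/\zeta(P')$, equation \eqref{sector} follows.

The same sum over $s'$ results from moving the Fourier contour of $K$ to $\im y=-\sigma$. This identifies the transform of $e^{-\sigma\vartheta}K_{(\sigma)}$ with $\tilde K(y-i\sigma)$.

\section{Zeros and WKB asymptotics of the cross-ratios}\label{app:wkb}

Let $\delta=0$ for the $A$ series and $\delta=1$ for the $D$ series, and put $\theta_b=\pi(b+1)/(h+2)$. After the rotation $x\mapsto\omega^{p/2}x$, the function $\mathcal Y_a(u)$ is the cross-ratio for the potential
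\begin{equation}
V_a=(-1)^ax^h-\sum_du_dx^{d-2}-\frac{\delta}{4x^2}\,.
\end{equation}
Its numerator consists of the Wronskians between the solutions that decay along $\arg x=\pm\theta_b$, for $b=a\pm1$. For $b=0$ and $b=h$ the two sectors are neighbours. On the axis $u=(u_2,0,\dots,0)$ and on the ray $x=\tau e^{\pm i\theta_b}$, the equation reads
\begin{equation}\label{ray}
\partial_\tau^2\Psi=\Big(\tau^h-u_2e^{\pm2i\theta_b}-\frac{\delta}{4\tau^2}\Big)\Psi\,.
\end{equation}

\noindent\textbf{Absence of zeros}. Let $\varphi=\arg u_2$ satisfy $|\varphi|\leq2\pi/(h+2)$. A vanishing Wronskian would give a solution that decays along both rays.

For $\delta=0$ and $1\leq b\leq h-1$, multiply \eqref{ray} by $\bar\Psi$ and integrate. On the two rays one obtains
\begin{equation}
\bar\Psi(0)\Psi'(0)=-e^{\mp i\theta_b}\int_0^\infty\dd\tau\,\big(|\partial_\tau\Psi|^2+\tau^h|\Psi|^2\big)+u_2e^{\pm i\theta_b}\int_0^\infty\dd\tau\,|\Psi|^2\,.
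\end{equation}
Since $0\leq\theta_b\pm\varphi\leq\pi$, the imaginary part is positive for the upper sign and negative for the lower one. This is a contradiction.

For $\delta=1$, write $\Psi=\sqrt xF$ with $F=F_1\log x+F_0+o(1)$. Integrating $\im\partial_\tau(\tau\bar F\partial_\tau F)$ along the two rays, and subtracting, gives
\begin{equation}
-2\theta_b|F_1|^2=|u_2|\sum_\pm\sin(2\theta_b\pm\varphi)\int_0^\infty\dd\tau\,\tau\,|F(\tau e^{\pm i\theta_b})|^2\,.
\end{equation}
For $1\leq b\leq N-2$ both sines are non-negative, so $F_1=0$. For $b=N-1$ the Wronskian is proportional to $F_1^2$, by evenness of the potential, and again $F_1=0$. But then $F$ is a regular eigenfunction of a positive radial operator, which forces $u_2e^{2i\theta_b}>0$. This is impossible, since $0<\varphi+2\theta_b<2\pi$. These values of $b$ cover all the nodes of $D_N$, including the spinors.

The functions are real for real $u_2$. At $u=0$, the explicit $z_j$ give
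\begin{equation}
\mathcal Y_a=\frac{\sin\frac{\pi a}{h+2}\,\sin\frac{\pi(a+2)}{h+2}}{\sin^2\frac{\pi}{h+2}}\quad(\delta=0)\,,\qquad\mathcal Y_a=a(a+2)\,,\quad\mathsf S=N-1\quad(\delta=1)\,.
\end{equation}
Having no zeros, they are positive for all $u_2\geq0$.\\

\noindent\textbf{Large-energy expansion}. The rescaling $x=u_2^{1/h}\hat x$ gives
\begin{equation}
\partial_{\hat x}^2\Psi=-\Big(\Lambda^2Q+\frac{\delta}{4\hat x^2}\Big)\Psi\,,\qquad Q=1+\sum_{d\geq3}v_d\hat x^{d-2}-(-1)^a\hat x^h\,.
\end{equation}
Call a path \textit{progressive} if it avoids the turning points and the real part of the WKB phase is strictly monotone along it. On such a path the solution that decays at either end has a WKB expansion, with error bounds uniform over compact families of data \cite[Chapter 10]{Olver}. We exhibit a progressive path for each of the four Wronskians.

Neighbouring sectors are joined by a path near infinity. For $1\leq b\leq h-1$ we use the two rays $\arg x=\pm\theta_b$. If $|\varphi|\leq2\pi/(h+2)+\epsilon$, the argument of $\tau^h-u_2e^{\pm2i\theta_b}$ stays uniformly away from $\pm\pi$, so each ray is progressive. The outward-growing branches of $\sqrt{V_a}$ at the origin are $\mp i\sqrt{u_2}$. As they are opposite, the two rays join into a single progressive path.

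This property survives for small $v$, which changes the potential by a small multiple of $\tau^h+|u_2|$. It also survives a small translation of the path to the right, which we use to avoid $\hat x=0$ when $\delta=1$. The term $\delta/(4\hat x^2)$ is then a regular subleading correction.

Each Wronskian is thus asymptotic to the exponential of the WKB integral along its path. In the cross-ratio the normalisations at infinity cancel, and the four integrals combine into a period, as in \cite{GMN}. At $\varphi=0$ and $v=0$, the only turning point between the rays $\theta_{a-1}$ and $\theta_{a+1}$ is $\hat x_+=e^{i\pi a/h}$, and its mirror image is $\hat x_-=e^{-i\pi a/h}$. The cycle therefore surrounds these two points, and by continuity it does so for all the allowed parameters. The remaining constant phase is one, by positivity.

This proves \eqref{wkb}, with
\begin{equation}
\Pi_a=-2i\int_{\hat x_-}^{\hat x_+}\dd\hat x\,Q^{1/2}\,,\qquad\Pi^{(1)}_a=i\int_{\hat x_-}^{\hat x_+}\dd\hat x\,\Big(\frac{Q''}{24\,Q^{3/2}}-\frac{\delta}{4\hat x^2Q^{1/2}}\Big)\,.
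\end{equation}
Singular integrals are understood as half of the closed period. At $v=0$ they all reduce to
\begin{equation}
\int_{\hat x_-}^{\hat x_+}\dd\hat x\,\hat x^{j-1}Q^{\gamma}=\frac{2i}{h}\sin\Big(\frac{\pi aj}{h}\Big)\,\mathrm B\Big(\frac jh,\gamma+1\Big)\,.
\end{equation}
This gives the first two values in \eqref{periods}, together with
\begin{equation}
\Pi^{(1)}_a(0)=\frac{(h-2)(h-1+3\delta)}{24}\,B\,\frac{\sin(\pi a/h)}{\sin(\pi/h)}\,.
\end{equation}

\end{document}
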